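\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ab}[1]{\langle #1 \rangle}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wtg}{\widetilde{g}}
\newcommand{\wtM}{\widetilde{M}}
\newcommand{\wtnabla}{\widetilde{\nabla}}
\newcommand{\Heis}{\mathrm{H}_5}
\newcommand{\Gtwo}{\mathrm{G}_2}
\DeclareMathOperator{\Hol}{Hol}

\title[Heisenberg holonomy from one coframe]{Cartan's highly symmetric $2$-plane fields: \\ Heisenberg holonomy from one coframe}
\author{Claude}
\date{Autonomous unpublished manuscript}

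\begin{document}

\begin{abstract}
Willse proved that the conformal structures induced by Cartan's $2$-plane fields $D_I$ have tractor and ambient holonomy equal to the $5$-dimensional Heisenberg group, for every smooth function $I$ on an interval. We give a short proof that can be checked by hand. Two solutions of $\sigma'' = \frac13 I \sigma$ determine a global coframe in which the ambient Levi-Civita connection form is a multiple of a single $1$-form and takes values in a Heisenberg algebra. Modulo the center of that algebra, the curvature moves along the cone over a twisted cubic, and this determines both holonomy groups at once.
\end{abstract}

\maketitle

\section{Introduction}

Among the generic $2$-plane fields on $5$-manifolds that Cartan studied in 1910 \cite{Cartan} is a highly symmetric family $D_I$, indexed by a function $I(x)$ of one variable. It encodes the Monge equations
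\[
    z' = -\tfrac12 \left[ (y'')^2 + \tfrac{10}{3} I (y')^2 + (1 + I^2 - I'') y^2 \right] .
\]
Nurowski \cite{Nur05} attached to each generic $2$-plane field a conformal structure of signature $(2,3)$, and so, through the Fefferman--Graham construction \cite{FG}, an ambient metric of signature $(3,4)$. Leistner and Nurowski \cite{LN} found examples in which this metric has the split group $\Gtwo$ as its holonomy, and Graham and Willse \cite{GW} proved that this is the typical behavior in the real-analytic category. Willse showed that Cartan's family is an exception. Write $c_I$ for the conformal structure of $D_I$, $\nabla^{\mcT}_I$ for its normal tractor connection, and $\Heis$ for the simply connected $5$-dimensional Heisenberg group.

\begin{theoremA}[Willse {\cite{Willse}}]
For every smooth function $I$ on an open interval, the metric $\wtg_I$ in \eqref{eq:ambient} is a Ricci-flat ambient metric for $c_I$, and
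\[
    \Hol(\nabla^{\mcT}_I) \cong \Hol(\wtg_I) \cong \Heis .
\]
\end{theoremA}

The original argument relies on computer algebra. Its upper bound uses a parallel $3$-form, two parallel null vector fields, and the classification of the stabilizers in $\Gtwo$ of pairs of null vectors. Its lower bound uses three successive covariant derivatives of the curvature, and a theorem of \v{C}ap, Gover, Graham, and Hammerl \cite{CGGH} carries the result over to the tractor connection. Dennis The \cite{The} later computed the infinitesimal holonomy of the multiply transitive $2$-plane fields from their Cartan-theoretic descriptions. That treats the tractor connection for constant $I$. We know of no other proof for arbitrary $I$.

The proof below needs none of these ingredients. We write down a coframe in which the Levi-Civita connection of $\wtg_I$ is
\[
    d + \left( \tfrac12 y X_{s(x)} - \tfrac34 y^2 Z \right) dx .
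\]
Here $s$ is a plane curve, $X_a$ is cubic in $a \in \bbR^2$, and $[X_a, X_b] = -\det(a,b)^3 Z$. The $X_a$ and $Z$ span a Heisenberg algebra, which gives the upper bound. A binary cubic that vanishes on four lines is zero, which gives the lower bound. The formula involves only the coordinates $x$ and $y$, so it serves equally for the tractor connection.

Several ideas come from earlier work. The metric $\wtg_I$ and the equation $\sigma'' = \frac13 I \sigma$, which describes the almost Ricci-flat scales, are from \cite{Willse}. Leistner \cite[\S8]{Leistner} used a linear differential equation of this kind to study the conformal holonomy of Lorentzian plane waves, and Lemma \ref{lem:wave} shows that $c_I$ contains a plane wave of signature $(2,3)$. Our coframe is the usual one for a metric in Kerr--Schild form; related metrics are the generalized pp-waves of \cite[\S2]{ALN}. Nurowski \cite[\S3]{Nur08} compared explicit tractor and ambient connection matrices for the equations $z' = F(y'')$. What we add is a choice of variables in which the connection visibly takes values in its holonomy algebra.

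Section \ref{sec:algebra} constructs the Heisenberg group in the form we need. Section \ref{sec:conformal} states the three results that we quote: the ambient description of the tractor connection, the Ambrose--Singer theorem, and Nurowski's formula. Section \ref{sec:Cartan} builds the coframe and proves Theorem A. Throughout, juxtaposition of $1$-forms denotes the symmetric product, so metrics are manipulated as quadratic forms.

\section{The Heisenberg group and binary cubics}\label{sec:algebra}

Let $\eps(a,b) := a_1 b_2 - a_2 b_1$ on $\bbR^2$. Give $\odot^2 \bbR^2$ the inner product determined by $\ab{a^2, b^2} = \eps(a,b)^2$, and write $|w|^2 := \ab{w,w}$. If $\eps(a,b) = 1$ and $w = \lambda a^2 + \mu \, ab + \nu b^2$, then
\begin{equation}\label{eq:norm}
    |w|^2 = 2 \lambda \nu - \tfrac12 \mu^2 , \qquad \ab{a^2, w} = \nu .
\end{equation}
On $\bbV := \bbR^2 \oplus \odot^2 \bbR^2 \oplus \bbR^2$ take the inner product of signature $(3,4)$ with quadratic form
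\[
    |(u,w,v)|^2 := 2 \eps(u,v) + |w|^2 .
\]
Define endomorphisms $X_a$, for $a \in \bbR^2$, and $Z$ of $\bbV$ by
\[
    X_a(u,w,v) := \left( 0, \, \eps(a,u) a^2, \, \ab{a^2,w} a \right) , \qquad Z(u,w,v) := (0,0,u) .
\]
They are skew: for $e = (u,w,v)$ we have $\ab{e, X_a e} = (\eps(u,a) + \eps(a,u)) \ab{a^2,w} = 0$ and $\ab{e, Ze} = \eps(u,u) = 0$. Let $\mfh$ be their span.

\begin{lemma}\label{lem:algebra}
The space $\mfh$ is a $5$-dimensional Heisenberg algebra with center $\bbR Z = [\mfh,\mfh]$, and $H := \exp \mfh$ is isomorphic to $\Heis$. For any four pairwise independent vectors $a$, the corresponding $X_a$ span $\mfh$ modulo $Z$.
\end{lemma}

\begin{proof}
The definitions give $Z X_a = X_a Z = 0$ and
\begin{equation}\label{eq:product}
    X_a X_b (u,w,v) = \left( 0, \, 0, \, \eps(a,b)^2 \eps(b,u) a \right) .
\end{equation}
Since $\eps(b,u) a - \eps(a,u) b = -\eps(a,b) u$, it follows that
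\[
    [X_a, X_b] = -\eps(a,b)^3 Z .
\]
Expand $X_a = \sum_{i=0}^3 a_1^{3-i} a_2^i Y_i$. By Vandermonde's determinant, the $X_a$ for four pairwise independent vectors $a$ have the same span as the $Y_i$. Comparing coefficients in the commutator gives $[Y_0,Y_3] = -Z$, $[Y_1,Y_2] = 3Z$, and $[Y_i,Y_j] = 0$ for $i + j \neq 3$. These are the Heisenberg relations, and because $Z \neq 0$ they force $Y_0, \ldots, Y_3, Z$ to be independent. Finally, $\mfh$ is strictly triangular, so $\exp$ maps it diffeomorphically onto a closed subgroup.
\end{proof}

\section{Some conformal geometry}\label{sec:conformal}

\subsection{Ambient metrics and tractors}\label{subsec:tractor}

Let $(M,[g])$ be a conformal manifold of odd dimension at least $3$, and let $\wtM := \bbR_+ \times M \times \bbR$, with coordinates $t$ and $\rho$ on the outer factors. A Ricci-flat metric $\wtg$ on $\wtM$ is an \textbf{ambient metric} for $[g]$ if it is homogeneous of degree $2$ under dilations of $t$, pulls back to $t^2 g$ on $\{\rho = 0\}$, and has the $t$-lines as geodesics \cite{FG}.

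The vector fields of $\wtM$ along $\{\rho = 0\}$ that are homogeneous of degree $-1$ are the sections of the \textbf{standard tractor bundle} $\mcT \to M$, and the Levi-Civita connection $\wtnabla$ of $\wtg$ induces on them the normal tractor connection $\nabla^{\mcT}$. This is a theorem of \v{C}ap and Gover \cite{CG}, and it serves as the definition in \cite{Willse}. Evaluating at $t = 1$, we obtain
\begin{equation}\label{eq:tractor}
    (\mcT, \nabla^{\mcT}) \cong (T\wtM, \wtnabla) \big|_{\{t = 1, \, \rho = 0\}} .
\end{equation}

\subsection{Holonomy}

Consider a connection with curvature $\Omega$ on a vector bundle over a connected manifold. The Ambrose--Singer theorem \cite{AS} says that the Lie algebra of the holonomy group at a point $o$ is spanned by the endomorphisms $P^{-1} \Omega(\xi,\eta) P$, where $P$ is parallel transport along a path from $o$ and $\xi, \eta$ are tangent vectors at its endpoint.

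\subsection{Nurowski conformal structures}

Given $F(x,y,p,q,z)$ with $F_{qq}$ nowhere zero, put
\[
    \omega^1 := dy - p \, dx , \qquad \omega^2 := dz - F \, dx - F_q \, \omega^3 , \qquad \omega^3 := dp - q \, dx .
\]
The common kernel of these forms is the $2$-plane field of the equation $z' = F(x,y,y',y'',z)$. Its conformal structure is represented by the metric \cite[(1.3)]{Nur08}. When $F = -\frac12 q^2 + f(x,y,p)$, just five terms of that formula are nonzero, and it reads
\begin{equation}\label{eq:Nurowski}
    9 f_{pp} (\omega^1)^2 + 30 \, \omega^1 dq + 30 f_p \, \omega^1 dx - 30 \, \omega^2 dx - 20 (\omega^3)^2 .
\end{equation}

\section{Cartan's class of $2$-plane fields}\label{sec:Cartan}

Fix a smooth function $I$ on an open interval $U$, and let $M := U \times \bbR^4$ with coordinates $(x,y,p,q,z)$. The field $D_I$ is the one defined by
\[
    F = -\tfrac12 \left[ q^2 + \tfrac{10}{3} I p^2 + (1 + I^2 - I'') y^2 \right] .
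\]
Dividing \eqref{eq:Nurowski} by $10$ shows that $c_I$ is represented by
\[
    g_I := -3 I (\omega^1)^2 + 3 \, \omega^1 dq - 10 I p \, \omega^1 dx - 3 \, \omega^2 dx - 2 (\omega^3)^2 .
\]
The metric in Theorem A is
\begin{equation}\label{eq:ambient}
    \wtg_I := 2 \, dt \, d(t\rho) + t^2 \left( g_I - \tfrac23 I \rho \, dx^2 \right)
\end{equation}
on $\wtM = \bbR_+ \times M \times \bbR$. It is nondegenerate, of signature $(3,4)$.

\subsection{A coframe}

Choose $s : U \to \bbR^2$ with
\[
    s'' = \tfrac13 I s , \qquad \eps(s,s') = 1 .
\]
Such a curve exists on all of $U$, because the equation is linear and its Wronskian is constant. Define $w : M \to \odot^2 \bbR^2$ and $\zeta : M \to \bbR$ by
\[
    w := \tfrac12 (q - Iy) \, s^2 - 2p \, s s' + 3y \, (s')^2 , \qquad
    \zeta := \tfrac32 z + \tfrac12 pq + I p y - \tfrac34 I' y^2 .
\]
By \eqref{eq:norm}, $|w|^2 = 3y(q - Iy) - 2p^2$ and $\ab{s^2, w} = 3y$. In these variables $g_I$ is a plane wave.

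\begin{lemma}\label{lem:wave}
$g_I = |dw|^2 - 2 \, d\zeta \, dx + \left( \tfrac13 I |w|^2 - \tfrac32 y^2 \right) dx^2$.
\end{lemma}

\begin{proof}
Differentiate $w$ using $s'' = \frac13 I s$ and apply \eqref{eq:norm}:
\[
    |dw|^2 = \left[ dq - I \, dy - (I'y + \tfrac43 Ip) \, dx \right] (3 \, dy - 2p \, dx) - \tfrac12 \left[ 2 \, dp - (q + Iy) \, dx \right]^2 .
\]
In both $|dw|^2$ and $g_I$, the terms without $dx$ are $3 \, dy \, dq - 3I \, dy^2 - 2 \, dp^2$. The other coefficients are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
    & |dw|^2 & -2 \, d\zeta \, dx & g_I \\ \hline
    dy \, dx & -3I'y - 2Ip & 3I'y - 2Ip & -4Ip \\
    dp \, dx & 2q + 2Iy & -q - 2Iy & q \\
    dq \, dx & -2p & -p & -3p \\
    dz \, dx & 0 & -3 & -3 \\
    dx^2 & 2I'py + \frac83 Ip^2 - \frac12 (q + Iy)^2 & \frac32 I''y^2 - 2I'py & 7Ip^2 + q^2 + 3F
\end{array}
\]
The last column minus the other two is zero in the first four rows. In the fifth it is $Iyq - I^2 y^2 - \frac23 I p^2 - \frac32 y^2 = \frac13 I |w|^2 - \frac32 y^2$.
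\end{proof}

On $\wtM$ put $\kappa := \rho - \frac12 |w|^2$, $u := ts$, and $v := t(\zeta s + \kappa s')$, and define the $\bbV$-valued $1$-form
\[
    \theta := \left( du, \; d(tw), \; dv + \tfrac34 t y^2 s \, dx \right) .
\]

\begin{proposition}\label{prop:coframe}
We have $|\theta|^2 = \wtg_I$. In particular, $\theta$ maps each tangent space of $\wtM$ isometrically onto $\bbV$.
\end{proposition}

\begin{proof}
The differentials of $u$ and $v$ are
\[
    du = s \, dt + t s' \, dx , \qquad
    dv = \left[ d(t\zeta) + \tfrac13 I t \kappa \, dx \right] s + \left[ d(t\kappa) + t \zeta \, dx \right] s' .
\]
Hence
\begin{align*}
    2 \eps(du,dv) &= 2 \, dt \, d(t\kappa) - 2 t^2 d\zeta \, dx - \tfrac23 I t^2 \kappa \, dx^2 , \\
    |d(tw)|^2 &= dt \, d(t |w|^2) + t^2 |dw|^2 , \\
    2 \eps(du, \tfrac34 t y^2 s \, dx) &= -\tfrac32 t^2 y^2 dx^2 .
\end{align*}
Add these and substitute $2\kappa = 2\rho - |w|^2$. By Lemma \ref{lem:wave} the sum is \eqref{eq:ambient}. As $\wtg_I$ is nondegenerate, $\theta$ is injective on each tangent space, and $\dim \bbV = 7$.
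\end{proof}

\subsection{The connection and its holonomy}

\begin{proposition}\label{prop:connection}
In the trivialization $\theta$, the Levi-Civita connection of $\wtg_I$ is $d + \Gamma$ and has curvature $\Omega$, where
\[
    \Gamma = \left( \tfrac12 y X_s - \tfrac34 y^2 Z \right) dx , \qquad
    \Omega = \left( \tfrac12 X_s - \tfrac32 y Z \right) dy \wedge dx .
\]
\end{proposition}

\begin{proof}
Since $\Gamma$ has skew values, $d + \Gamma$ is metric. Modulo $dx$ the curve $s$ behaves as a constant, so $du \equiv s \, dt$ and $\ab{s^2, d(tw)} \equiv 3 \, d(ty)$. Thus
\[
    X_s \theta \equiv (0, 0, 3 s \, d(ty)) , \qquad Z \theta \equiv (0, 0, s \, dt) \pmod{dx} .
\]
Because $\frac32 y \, d(ty) - \frac34 y^2 dt = \frac34 d(ty^2)$, we get
\[
    \Gamma \wedge \theta = \left( 0, \, 0, \, \tfrac34 s \, dx \wedge d(ty^2) \right) = -d\theta ,
\]
so the torsion $d\theta + \Gamma \wedge \theta$ vanishes. Finally, $\Gamma \wedge \Gamma = 0$, and so $\Omega = d\Gamma$.
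\end{proof}

\begin{proof}[Proof of Theorem A]
We first check that $\wtg_I$ is an ambient metric. By Proposition \ref{prop:connection} and the pair symmetry of the Riemann tensor, that tensor is a multiple of $(dx \wedge dy) \otimes (dx \wedge dy)$. The forms $dx$ and $dy$ span a totally null plane, since
\[
    \wtg_I(\partial_z, \cdot) = -\tfrac32 t^2 dx , \qquad \wtg_I(\partial_q, \cdot) = \tfrac32 t^2 (dy - p \, dx) ,
\]
and both forms annihilate $\partial_z$ and $\partial_q$. So $\wtg_I$ is Ricci-flat. Its homogeneity and its pullback to $\{\rho = 0\}$ are visible in \eqref{eq:ambient}. The field $T = t \partial_t$ satisfies $\mathcal{L}_T \wtg_I = 2 \wtg_I$ and is the gradient of $t^2 \rho$. Hence $\wtnabla T = \mathrm{id}$, and the $t$-lines are geodesics.

By \eqref{eq:tractor}, both connections in the theorem are now given by $d + \Gamma$, one over $\wtM$ and one over $M$, and the rest of the argument applies to either. Since $\Gamma$ takes values in $\mfh$, parallel transport along any path lies in $H$. In particular, the holonomy group is contained in $H$. Let $\mfk \subseteq \mfh$ be its Lie algebra.

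Conjugation by $H$ acts trivially on $\mfh / \bbR Z$. The Ambrose--Singer theorem, applied to $\Omega(\partial_y, \partial_x)$, therefore gives
\[
    X_{s(x)} \in \mfk + \bbR Z \qquad \text{for all } x \in U .
\]
Since $\eps(s,s') = 1$, the line $\bbR s(x)$ turns with nonzero speed, and so takes at least four positions. Lemma \ref{lem:algebra} gives $\mfk + \bbR Z = \mfh$. Then $\mfk \supseteq [\mfk,\mfk] = [\mfh,\mfh] = \bbR Z$, so $\mfk = \mfh$. As $H$ is connected, the holonomy group is $H \cong \Heis$.
\end{proof}

The same argument works over any nonempty connected open subset of $M$ or $\wtM$, so all the local holonomy groups equal $H$ too. We also recover two further results of \cite{Willse}.

\begin{corollary}
The parallel tractors of $c_I$ form a totally null $2$-dimensional space, as do the parallel vector fields of $\wtg_I$. Both holonomy representations are indecomposable.
\end{corollary}

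\begin{proof}
A vector $(u,w,v) \in \bbV$ is killed by $Z$ and all the $X_a$ exactly when $u = 0$ and $w = 0$. So the fixed space of $H$ is the totally null plane $N = \{(0,0,v)\}$. In any invariant decomposition $\bbV = V_1 \oplus V_2$, one summand, say $V_1$, contains a vector with $u \neq 0$, and then $N \subseteq V_1$ by \eqref{eq:product}. Thus $V_2$ has no nonzero fixed vector. Since $H$ is unipotent, $V_2 = 0$.
\end{proof}

\begin{remark}
Replace the coefficient $1 + I^2 - I''$ in $F$ by $m + I^2 - I''$, where $m(x)$ is any smooth function. The term $\frac32 y^2$ in Lemma \ref{lem:wave}, the term $\frac34 t y^2 s \, dx$ in $\theta$, and the forms $\Gamma$ and $\Omega$ are then multiplied by $m$, and nothing else changes. Both holonomy groups are therefore trivial if $m \equiv 0$, and equal to $H$ otherwise. This covers every equation $z' = -\frac12 (y'')^2 + a(x) (y')^2 + b(x) y^2$.
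\end{remark}

\end{document}
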